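# A short proof of the loop soup coupling at all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian proved that the Brownian loop soup on $\mathbb R^d$ and the random walk loop soup on $\mathbb Z^d$ can be coupled at all polynomial scales. We give a short proof that treats continuous and discrete time together and quotes no strong approximation theorem. The distance between matched loops has an exponential tail under the loop measure itself, so no cutoff in scale is needed. The proof also improves the discrete-time error in dimensions $d\ge3$ to $N^{-1}\log N$.

## 1. Introduction

### Setting and results

Fix $d\ge1$. The positive constants $c,C$ and those in $O(\cdot)$ depend only on $d$ and may change from line to line. We write $\|\cdot\|$ for the supremum norm and $[x]$ for the lattice point nearest to $x$.

The walk is simple random walk on $\mathbb Z^d$, either in continuous time with jump rate $1$ or in discrete time. Its paths are right-continuous step functions. Linear interpolation moves them by at most $1$ and affects only the constants below. Let $p_t$ be the probability that the walk is at its starting point at time $t$. Define measures on $(0,\infty)$ by
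$$
\mu(du)=\frac{du}{u(2\pi u)^{d/2}},\qquad
\nu(dt)=\begin{cases}t^{-1}p_t\,dt&\text{in continuous time,}\\ \sum_{n\ge1}(2n)^{-1}p_{2n}\,\delta_{2n}(dt)&\text{in discrete time.}\end{cases}
$$

The *Brownian loop soup* $\mathcal A_\lambda$ is the Poisson process of rooted loops whose roots and durations have intensity $\lambda\,dx\otimes\mu$, each loop being a Brownian bridge given these data. The *random walk loop soup* $\widetilde{\mathcal A}_\lambda$ is defined likewise, with counting measure on $\mathbb Z^d$, the measure $\nu$, and random walk bridges. Write $t_\gamma$ for the duration of a loop $\gamma$, and put
$$
D(\gamma,\tilde\gamma)=\sup_{0\le s\le1}|\gamma(st_\gamma)-\tilde\gamma(st_{\tilde\gamma})|.
$$
For real $t\ge2$, define $\alpha(t)$ by
$$
\mu[\alpha(t),\infty)=\nu[t,\infty).\tag{1}
$$
Then $a_n=\alpha(2n)$ is exactly the sequence used in [Q], in either time convention.

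**Theorem 1.** *In either time convention, the families $(\mathcal A_\lambda)_{\lambda>0}$ and $(\widetilde{\mathcal A}_\lambda)_{\lambda>0}$ can be defined on one probability space, both increasing in $\lambda$, with the following properties. For each $\lambda$, the loops $\gamma\in\mathcal A_\lambda$ with $t_\gamma\ge a_1$ are matched bijectively with the loops $\tilde\gamma\in\widetilde{\mathcal A}_\lambda$ with $t_{\tilde\gamma}\ge2$. Every matched pair satisfies*
$$
\tilde\gamma(0)=[\gamma(0)],\qquad
a_n\le t_\gamma<a_{n+1}\iff\lfloor t_{\tilde\gamma}/2\rfloor=n,\qquad
|t_\gamma-t_{\tilde\gamma}/d|\le\kappa,\tag{2}
$$
*where $\kappa=\kappa(d)$ also bounds $|a_n-2n/d|$. For all $z\in\mathbb Z^d$ and $h\ge0$,*
$$
\mathbb P\big(\text{some matched pair has }\tilde\gamma(0)=z\text{ and }D(\gamma,\tilde\gamma)>h\big)\le C\lambda e^{-ch}.\tag{3}
$$

Define $\mathcal A_{\lambda,N}$ and $\widetilde{\mathcal A}_{\lambda,N}$ by dividing space by $N$, and time by $N^2$ and $dN^2$ respectively. Put $\psi_N(x)=[Nx]/N$, and put $\chi_N(u)=n$ when $a_n\le N^2u<a_{n+1}$. The next statement contains the main results of [Q], Theorems 1.3 and 1.4.

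**Corollary 2.** *In this coupling, for every $a>0$ there is $C_a=C(a,d)$ such that the following holds for all $\theta\in(0,2)$, $r\ge1$, $\lambda>0$ and integers $N\ge1$. The sets*
$$
\{\tilde\gamma\in\widetilde{\mathcal A}_{\lambda,N}:\lfloor t_{\tilde\gamma}dN^2/2\rfloor>N^\theta,\ |\tilde\gamma(0)|<r\},\qquad
\{\gamma\in\mathcal A_{\lambda,N}:\chi_N(t_\gamma)>N^\theta,\ |\psi_N(\gamma(0))|<r\}
$$
*are in bijection. Outside an event of probability at most $C_a\lambda r^dN^{-a}$, all corresponding pairs satisfy*
$$
|t_\gamma-t_{\tilde\gamma}|\le\kappa N^{-2},\qquad D(\gamma,\tilde\gamma)\le C_aN^{-1}\log N.
$$

*Proof.* The bijection and the bound on durations are (2), rescaled. Take $h=c^{-1}(a+d)\log N$ in (3), and sum over the at most $(3rN)^d$ lattice points with $|z|<rN$. ∎

### Previous results

Lawler and Trujillo Ferreras [LTF] constructed such a coupling in discrete time for $d=2$ and $\theta>2/3$. Sapozhnikov and Shiraishi [SS] treated $d\ge3$ and $\theta>2d/(d+4)$, with error $N^{-1/4}\log N$.

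Qian [Q] reached all $\theta>0$ and all $a>0$, in both time conventions. To my knowledge this is the best previous result, and [Q] contains its only proof. The error there is $N^{-1}\log N$, except in discrete time with $d\ge3$, where it is $N^{(a-d)/(2d)}\log N$. Remark 1.5 of [Q] anticipates that this last bound can be improved.

The proof in [Q] quotes three strong approximation theorems: the Komlós–Major–Tusnády theorem for empirical processes [KMT, Theorem 3], and the bridge couplings [LTF, Theorem 6.4] and [SS, Lemma 4.2]. Other one-dimensional bridge couplings are in [Ch] and [DW].

### What is new

1. **No cutoffs (Section 2).** We use one Poisson process and one application of Markov's inequality. This replaces the blocks of durations, the lower and upper cutoffs, and the separate bad events of [Q]. The parameters $N,\theta,a,r$ do not appear again in this paper.

2. **No analysis of the conditioned walk (Section 3).** Polynomial losses in the duration are harmless. A Chernoff bound for the free walk therefore replaces the Bessel law and its concentration estimates. If one grants the KMT theorem, as [Q] does, the continuous-time result is fully proved by the end of Section 3.

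3. **No strong approximation input (Section 4).** One halving argument replaces all three quoted theorems. In discrete time we first group the steps into random pairs, so that only fair coins have to be compared with Gaussians. This works in every dimension and gives the improved error for $d\ge3$.

The idea of matching masses exactly, as in (1), is Qian's. The dyadic scheme is that of [KMT]; see also [P, Chapter 10]. Random pairing is a classical symmetrization device. Lemma 5 is due to Chatterjee [Ch], and we include a short proof.

Apart from textbook facts, the only result we need is the local limit theorem at the origin [LL, Section 2.1]:
$$
p_t=\omega\,\Big(\frac d{2\pi t}\Big)^{d/2}\big(1+O(1/t)\big).\tag{4}
$$
Here $\omega=1$ in continuous time, and $\omega=2$ for even $t$ in discrete time.

## 2. From bridges to soups

Call a nonnegative random variable $Y$, depending on $t\ge2$, **logarithmic** if
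$$\mathbb E e^{cY}\le t^C.$$
By Hölder's inequality, constant multiples and sums of boundedly many logarithmic variables are logarithmic. Any variable with an exponential tail, uniformly in $t$, is logarithmic. Examples are $\|B\|$ and $\|B\|^2$ for a standard Brownian bridge $B$ on $[0,1]$.

**Proposition 3.** *Let $t\ge2$, with $t$ an even integer in discrete time. The random walk bridge $X$ from $0$ to $0$ of duration $t$ can be coupled with a standard $d$-dimensional Brownian bridge $B$ so that $\|X(t\,\cdot)-\sqrt{t/d}\,B\|$ is logarithmic.*

We prove this in Sections 3 and 4 by explicit constructions, whose laws are measurable in $t$.

**Proof of Theorem 1.** *Durations.* The left side of (1) equals $\frac2d(2\pi\alpha(t))^{-d/2}$. By (4), the right side equals $\frac2d(2\pi t/d)^{-d/2}(1+O(1/t))$ in both time conventions. Hence $\alpha(t)=t/d+O(1)$.

The function $\alpha$ is nondecreasing and left-continuous. For $u\ge a_1$, let $T(u)=\max\{t\ge2:\alpha(t)\le u\}$, so that
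$$
T(u)\ge t\iff u\ge\alpha(t).\tag{5}
$$
In discrete time $T$ takes even integer values. By (1) and (5), $T$ maps $\mu|_{[a_1,\infty)}$ to $\nu|_{[2,\infty)}$. Since $\alpha(T(u))\le u<\alpha(T(u)+1)$, the number
$$\kappa=\sup_{u\ge a_1}|u-T(u)/d|$$
is finite. It bounds $|a_n-2n/d|$, because $T(a_n)=2n$.

*The coupling.* Take a Poisson process of points $(\ell,x,u)\in(0,\infty)\times\mathbb R^d\times[a_1,\infty)$ with intensity $d\ell\,dx\,\mu(du)$. Mark each point independently with a pair $(X,B)$ from Proposition 3 for $t=T(u)$. Match the two loops
$$
\gamma(su)=x+\sqrt u\,B(s),\qquad \tilde\gamma(st)=[x]+X(st),\qquad 0\le s\le1.
$$
By the marking and mapping theorems, the points with $\ell\le\lambda$ give the two soups of intensity $\lambda$, restricted to durations at least $a_1$ and $2$ respectively. Add the shorter loops independently, as increasing families in $\lambda$. Then (2) holds by construction and (5).

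*The distance.* Since $|\sqrt u-\sqrt{t/d}|\le\sqrt\kappa$, we have
$$
D(\gamma,\tilde\gamma)\le\sqrt d+\sqrt\kappa\,\|B\|+\|X(t\,\cdot)-\sqrt{t/d}\,B\|.
$$
So, given $(\ell,x,u)$, we have $\mathbb Ee^{cD}\le t^C$. By Jensen's inequality, $\mathbb Ee^{\varepsilon D}\le t^{C\varepsilon/c}\le t^{1/4}$ for a small $\varepsilon=\varepsilon(d)>0$. The expected number of pairs as in (3) is therefore at most
$$
\lambda e^{-\varepsilon h}\int_{[2,\infty)}t^{1/4}\,\nu(dt).
$$
The integral is finite by (4), since $1/4<d/2$. ∎

## 3. Step counts

Let $V$ be the set of the $2d$ unit vectors of $\mathbb Z^d$. Let $M_v$ be the number of steps of $X$ equal to $v$. The event that the walk is at $0$ at time $t$ depends only on these counts. So, given the counts, the steps of the bridge occur at independent uniform times in continuous time, and in uniformly random order in discrete time.

**Lemma 4.** *For the bridge $X$, the variable $H=\sum_{v\in V}\big(\sqrt{M_v}-\sqrt{t/(2d)}\big)^2$ is logarithmic.*

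*Proof.* For the unconditioned walk, $M_v$ is Poisson or binomial with mean $m=t/(2d)$. Hence $\mathbb Ez^{M_v}\le e^{m(z-1)}$ for $z>0$. For real $n>0$, take $z=\sqrt{n/m}$ and use $-\log z\le1/z-1$ to get
$$
\mathbb Ez^{M_v-n}\le e^{m(z-1)+n(1/z-1)}=e^{-(\sqrt n-\sqrt m)^2}.
$$
This bounds $\mathbb P(M_v\ge n)$ when $n\ge m$, and $\mathbb P(M_v\le n)$ when $n\le m$. Thus $\mathbb P\big((\sqrt{M_v}-\sqrt m)^2>x\big)\le2e^{-x}$, and $\mathbb Ee^{cH}\le C$ for the unconditioned walk. Conditioning multiplies this bound by at most $1/p_t\le Ct^{d/2}$. ∎

### A shortcut in continuous time

This paragraph is not used in Section 4. It completes the continuous-time proof from the same input as [Q], namely [KMT, Theorem 3]. That theorem says that the counting function $F$ of $n\ge1$ independent uniform points of $[0,1]$ can be coupled with a standard one-dimensional Brownian bridge $b$ so that
$$
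\mathbb P\Big(\sup_s|F(s)-ns-\sqrt n\,b(s)|>C\log n+x\Big)\le Ce^{-cx}\qquad(x>0).
$$
Given the counts, apply it independently for each $v$ to the times of the $v$-steps, divided by $t$. If $M_v=0$, take any independent bridge. This gives independent Brownian bridges $b_v$, and $B=2^{-1/2}\sum_v v\,b_v$ is a standard $d$-dimensional bridge. Since $\sum_v vM_v=0$ and $|xy|\le x^2+y^2$,
$$
\|X(t\,\cdot)-\sqrt{t/d}\,B\|\le\sum_v\sup_s\big|F_v(s)-M_vs-\sqrt{M_v}\,b_v(s)\big|+H+\sum_v\|b_v\|^2.
$$
Every term is logarithmic, because $M_v\le t+2H$ gives $\log(1+M_v)\le\log(1+t)+2H$. This proves Proposition 3 in continuous time.

## 4. Proposition 3 from scratch, in both time conventions

We will use the inequality
$$
|\sqrt x-\sqrt y|\le|x-y|/\sqrt y\qquad(x\ge0,\ y>0).\tag{6}
$$

### 4.1 One sum of fair signs

The next lemma is a weak form of Tusnády's inequality, essentially [Ch, Theorem 3.1]. The smoothing and the moment computation are Chatterjee's. We apply them directly to the quantile coupling, which avoids his fixed-point construction. Related bounds for quantile couplings appear in [T].

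**Lemma 5.** *A sum $R$ of $n\ge0$ independent fair signs can be coupled with a standard normal variable $Z$ so that*
$$\zeta=|R-\sqrt n\,Z|+Z^2+R^2/n$$
*satisfies $\mathbb Ee^{c\zeta}\le C$, uniformly in $n$. Here $0/0=0$.*

*Proof.* Assume $n\ge1$, and write $\|\cdot\|_k$ for the $L^k$ norm. By the exponential series, it suffices to show $\|\zeta\|_k\le5k$ for all integers $k\ge1$. The moments of a sign are at most those of $Z$, so $\|R^2/n\|_k\le\|Z^2\|_k\le k$.

Let $U$ be uniform on $[-1,1]$ and independent of $R$. Then $R+U$ determines $R$ and $U$ almost surely. Realize $R+U$ and $\sqrt n\,Z$ on the probability space $(0,1)$ as their increasing quantile functions $y$ and $g$. Put
$$A(s)=\int_s^1y\ge0,\qquad G(s)=\int_s^1g\ge0.$$
The formula for the Gaussian density gives $Gg'=n$.

The function $y$ is continuous and piecewise linear, with slope $2/\mathbb P(R=r)$ on $\{R=r\}$. The identity $(n-r)\mathbb P(R=r)=(n+r+2)\mathbb P(R=r+2)$ gives, by telescoping, $\mathbb E[R;R>r]=\frac{n-r}2\mathbb P(R=r)$. Therefore
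$$
\tau:=Ay'=n-R+\int_U^1(R+w)\,dw=n-RU+\tfrac12(1-U^2).
$$
Let $\delta=y-g$. Since $(Ag')(Gy')=\tau n$, the arithmetic–geometric mean inequality and (6) give
$$
(A-G)\,\delta'=\tau+n-Ag'-Gy'\le(\sqrt\tau-\sqrt n)^2\le1+2R^2/n.
$$
Now $(A-G)'=-\delta$. Integration by parts and Hölder's inequality yield
$$
\int_0^1\delta^{2k}=(2k-1)\int_0^1\delta^{2k-2}(A-G)\,\delta'\le(2k-1)(2k+1)\,\|\delta\|_{2k}^{2k-2}.
$$
The boundary terms vanish: at distance $\epsilon$ from $0$ or $1$, we have $\delta=O(\sqrt{\log(1/\epsilon)})$ and $A-G=O(\epsilon\sqrt{\log(1/\epsilon)})$. Thus $\|\delta\|_{2k}\le2k$. Finally, $|R-\sqrt n\,Z|\le|\delta|+1$. ∎

### 4.2 The construction

Let $K=\lceil\log_2t\rceil$, and halve $(0,t]$ repeatedly for $K$ generations. All intervals are open on the left and closed on the right. The final $2^K\le2t$ intervals, called *leaves*, have length at most $1$. All the others have length greater than $1$.

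The *pile* of an interval $I$ is the multiset of steps taken during $I$. Let $M_{I,v}$ be the multiplicity of $v$ in it. By the description in Section 3, we can sample $X$ by sampling the pile of $(0,t]$, splitting piles successively, and finally placing the steps at random within each leaf. Each split can be done with fair signs, as follows.

* **Continuous time.** Each step $v$ is a *token* of type $j=v$ and weight $w_j=v$. It goes to the left half if its sign is $+$, and to the right half otherwise. Put $\rho=1/(2d)$.

* **Discrete time.** The numbers of integer times in the two halves differ by at most one. Shuffle the pile and group it into consecutive pairs. If a step is left over, give it to the half with more integer times. Each ordered pair $(v,v')$ is a *token* of type $j=(v,v')$ and weight $w_j=v-v'$. The sign $+$ sends $v$ left and $v'$ right, and the sign $-$ does the opposite. For any fixed signs, the left half receives a fixed set of positions of the shuffled pile, so the split is uniform. Put $\rho=1/(8d^2)$.

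Since $\sum_vv=0$ and $\sum_vvv^{\mathsf T}=2\,\mathrm{Id}$, in both cases the sum over all token types satisfies
$$
\rho\sum_jw_jw_j^{\mathsf T}=d^{-1}\,\mathrm{Id}.\tag{7}
$$

Split the intervals one at a time, generation by generation. Let $\mathcal F_I$ be the $\sigma$-field of everything sampled before $I$ is treated; it determines the pile of $I$. When treating $I$, first form the tokens, and let $n_j$ be the number of type $j$. The two new piles depend on the signs only through the sums $R_j$ of the signs of each type. Given the tokens, sample the pairs $(R_j,Z_j)$ independently from Lemma 5 with $n=n_j$, and let $\zeta_j$ be the associated variables. We suppress $I$ in this notation.

For a function $f$, let $\Delta_If$ be its increment over the left half of $I$ minus its increment over the right half. Then
$$
\Delta_IX=\sum_jw_jR_j+O(1),\tag{8}
$$
where the $O(1)$ accounts for a leftover step. Define $W$ at the endpoints of the leaves by $W(0)=W(t)=0$ and
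$$
\Delta_IW=\sum_jw_j\sqrt{\rho|I|}\,Z_j.\tag{9}
$$
Given $\mathcal F_I$ and the tokens, the $Z_j$ are always independent standard normals. By (7), the vectors (9) are therefore independent centred Gaussians with covariance $(|I|/d)\,\mathrm{Id}$.

On each leaf $I$, let $W$ be its chord plus an independent Brownian bridge $b_I$ on $I$ with variance parameter $1/d$. This is Lévy's midpoint construction. Hence $W(st)=\sqrt{t/d}\,B(s)$ for a standard Brownian bridge $B$. It remains to show that $\|X-W\|$ is logarithmic.

### 4.3 One split

Define the *imbalance* of a pile and the *noise* of a split by
$$
H_I=\sum_v\Big(\sqrt{M_{I,v}}-\sqrt{|I|/(2d)}\Big)^2,\qquad
\xi_I=1+\sum_j\Big(\zeta_j+\frac{(n_j-\bar n_j)^2}{|I|}\Big),
$$
where $\bar n_j=\mathbb E[n_j\mid\mathcal F_I]$. These two quantities control the error made at a split, and the imbalance contracts.

**Lemma 6.** *If $I$ is not a leaf and $J$ is one of its halves, then*

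* (a) $\mathbb E[e^{c\xi_I}\mid\mathcal F_I]\le C$;
* (b) $|\Delta_I(X-W)|\le C(H_I+\xi_I)$;
* (c) $H_J\le\frac34H_I+C\xi_I$.

*Proof.* In discrete time, let $L$ be the size of the pile of $I$. Then $|L-|I||<1$, so $1\le L\le2|I|$.

(a) Lemma 5 handles each $\zeta_j$. In continuous time, $n_j=\bar n_j$. In discrete time, a transposition of the shuffled pile changes $n_j$ by at most $2$. Revealing the shuffle one position at a time therefore gives a martingale with increments bounded by $2$. Azuma's inequality yields
$$\mathbb P(|n_j-\bar n_j|\ge x\mid\mathcal F_I)\le2e^{-x^2/(8L)}.$$
Hölder's inequality combines the boundedly many terms of $\xi_I$.

(b) We have
$$\big|R_j-\sqrt{\rho|I|}\,Z_j\big|\le\zeta_j+\big(\sqrt{n_j}-\sqrt{\rho|I|}\big)^2.$$
By (8) and (9), it suffices to bound the last square by $C(H_I+\xi_I)$. In continuous time it is a term of $H_I$.

In discrete time, for $j=(v,v')$,
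$$
\bar n_j=\lfloor L/2\rfloor\,\frac{M_{I,v}(M_{I,v'}-\mathbf 1_{v=v'})}{L(L-1)}=\frac{M_{I,v}M_{I,v'}}{2|I|}+O(1),
$$
where the middle expression is read as $0$ if $L=1$. Each count is at most $2|I|$, so by the definition of $H_I$ it equals $|I|/(2d)+O(\sqrt{|I|H_I})$. Hence $\bar n_j=\rho|I|+O(1+\sqrt{|I|H_I})$. Also $|n_j-\bar n_j|\le\sqrt{|I|\xi_I}$. Now apply (6) with $y=\rho|I|$.

(c) Each token type $j$ containing $v$ has $n_j\le M_{I,v}$, and so $|R_j|\le\sqrt{M_{I,v}\,\xi_I}$. If $M_{I,v}\ge1$, then
$$
|2M_{J,v}-M_{I,v}|\le1+\sum_{j\text{ containing }v}|R_j|\le C\sqrt{M_{I,v}\,\xi_I}.
$$
By (6), $\sqrt{M_{J,v}}=\sqrt{M_{I,v}/2}+O(\sqrt{\xi_I})$. This also holds when $M_{I,v}=0$. Since $|J|=|I|/2$,
$$
\sqrt{M_{J,v}}-\sqrt{|J|/(2d)}=\tfrac1{\sqrt2}\Big(\sqrt{M_{I,v}}-\sqrt{|I|/(2d)}\Big)+O(\sqrt{\xi_I}).
$$
Square, use $(x+y)^2\le\frac32x^2+3y^2$, and sum over $v$. ∎

### 4.4 Summing along a branch

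Fix a leaf and its ancestors, $(0,t]=I_0\supset I_1\supset\dots\supset I_K$. Note that $H_{I_0}$ is the variable $H$ of Lemma 4. Put $S=\sum_{k<K}\xi_{I_k}$. Iterating (a) gives $\mathbb Ee^{cS}\le C^K$, so $S$ is logarithmic. Summing (c) gives
$$
\sum_{k\le K}H_{I_k}\le4H+CS.\tag{10}
$$

The function $f=X-W$ vanishes at $0$ and $t$. Its value at the midpoint of an interval $I$ is the average of its values at the endpoints, plus $\frac12\Delta_If$. By induction, $|f|\le\sum_{k<K}|\Delta_{I_k}f|$ at both endpoints of $I_K$.

Inside $I_K$, the path $W$ differs from its chord by at most $\|b_{I_K}\|$. The path $X$ differs from its chord by at most its number of steps there, which is $\sum_vM_{I_K,v}\le2H_{I_K}+2$. Hence (b) and (10) give
$$
\sup_{I_K}|X-W|\le C(H+S)+\|b_{I_K}\|.
$$
The right side is logarithmic, with constants independent of the leaf. Summing over the at most $2t$ leaves,
$$
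\mathbb Ee^{c\|X-W\|}\le\sum_{\text{leaves }I}\mathbb E\exp\Big(c\sup_I|X-W|\Big)\le2t\cdot t^C\le t^{C+2}.
$$
This proves Proposition 3 in both time conventions, and with it Theorem 1 and Corollary 2. ∎
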